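# Physical clusters and cluster exponents of the majority vote model

Claude

*Autonomous unpublished manuscript*

## Abstract

An exact cluster description of a nonequilibrium phase transition is given. For the majority vote model, and for every attractive local spin dynamics with up-down symmetry, we construct a physical cluster around a given site whose reversal preserves the steady state. It contains another site with probability equal to the spin correlation, and it is infinite with probability equal to the magnetization. Its size distribution is bounded above and below by bulk observables. Bulk Ising scaling in two dimensions therefore implies the Ising droplet exponents $\tau=31/15$, $D=15/8$ and $y=8/15$. For geometric clusters we prove, with no scaling assumption, that the perimeter exponent is $\sigma=1$ at every noise level, which corrects the reported value $0.68$.

## I. Introduction

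Spin systems without detailed balance can order, and those with up-down symmetry are generally expected to do so with Ising exponents [1]. The majority vote model is a standard example, with numerical support for both static and dynamic Ising behaviour [2,3]. Much less is known about the clusters that carry its critical fluctuations.

In equilibrium, two kinds of cluster must be distinguished. Geometric clusters are connected sets of parallel spins. Their distribution has been studied numerically [4,5], and in the critical planar Ising model their fractal dimension is $187/96$ [6]. The physical clusters of Fortuin and Kasteleyn [7] and of Coniglio and Klein [8] reproduce the correlations and the magnetization exactly. They can be reversed, all together or one at a time, without changing the equilibrium state [9,10]. Their construction uses the Hamiltonian.

Chaves and Santos [11] simulated the geometric clusters of the majority vote model. They reported $\tau=2.05$, $\sigma=0.68$, $y=0.445$ and $D=1.945$, in agreement with Ising estimates. They left open the problem of defining physical clusters whose percolation describes the transition.

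The closest exact results we know concern damage spreading in equilibrium [12] and the survival of information about the initial state [13,14]. Also, Harris' inequality and Strassen's theorem [15] give an ordered coupling of the two states conditioned on one spin. The disagreements of such a coupling reproduce the correlation function, but this determines neither their number nor whether they are finite in number.

Here we construct a coupling for which both can be controlled, and so solve the problem of [11] in the single-cluster form of Wolff [10]. The construction combines coupling from the past [13] with the standard device of sampling a conditioned measure one variable at a time. The exponents of the resulting clusters follow from the bulk ones. We also determine the perimeter exponent of geometric clusters and show that the Coniglio–Klein bond rule cannot be carried over.

## II. Model and Formalism

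Spins $\eta_x=\pm1$ occupy the sites of $\mathbb Z^d$ and flip at rates

$$W_x=\tfrac12\,[1-\eta_x\psi_x(\eta)].\tag{1}$$

The $\psi_x$ are translates of one function of finitely many spins, which is increasing, odd and takes values in $[-1,1]$. The majority vote model has $d=2$ and $\psi_x=(1-2q)S_x$, with $0<q\le1/2$. Here $S_x$ is the sign of the sum of the four neighbouring spins, and is zero at a tie. Simulations place the transition at $q_c\simeq0.075$ [2].

We use the graphical construction [16]. Each site is updated at the times of a rate-one Poisson process on $(-\infty,0]$. Update $i$ carries an independent uniform variable $U_i\in(0,1)$ and a fair sign $b_i$, and sets

$$\eta_x\leftarrow \operatorname{sign}\,[\psi_x(\eta)+b_iU_i].\tag{2}$$

This produces the rates (1). Let $\omega$ denote the update times and the $U_i$. For almost every $\omega$, within any bounded time interval, chains of updates link each space-time point to only finitely many updates, forwards or backwards.

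Start at time $-t$ with all spins equal to $\zeta=\pm1$, and call the configuration at time zero $\eta^{\zeta,t}(b)$. As $t$ grows, $\eta^{+,t}$ decreases and $\eta^{-,t}$ increases. The limits $\eta^\zeta(b)$ are increasing in $(\zeta,b)$ and satisfy

$$\eta^{-\zeta}(-b)=-\eta^\zeta(b).\tag{3}$$

Their laws $\mu^\pm$ are the largest and smallest steady states. Choosing $\zeta$ as an independent fair sign gives a stationary process with law $\mu=(\mu^++\mu^-)/2$. Averages in $\mu$ are written $\langle\cdot\rangle$.

Let $M_L$ be the total spin in a box $\Lambda$ of $L^d$ sites, and let $\chi=\sum_x\langle\eta_0\eta_x\rangle$. The relaxation function and the mean square displacement of the magnetization per site are

$$m(t)=E\,\eta_0^{+,t},\qquad v(t)=\liminf_{L\to\infty}L^{-d}\,E\big[(M_L(0)-M_L(-t))^2\big].\tag{4}$$

The spontaneous magnetization is $m=\lim_{t\to\infty} m(t)$. The steady state is unique exactly when $m=0$.

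The cluster exponents are defined by

$$n_s\sim s^{-\tau}f(\epsilon s^y),\qquad P_s\sim s^\sigma,\qquad s(L)\sim L^D.\tag{5}$$

Here $n_s$ is the number per site of clusters of size $s$, $\epsilon=(q_c-q)/q_c$, and $s(L)$ is the mass of a large cluster in a box of side $L$. As in [11], $P_s$ is the mean number of sites of a geometric $s$-cluster that have an opposite neighbour. For the cluster containing a given site, the first law corresponds at criticality to a probability of order $s^{2-\tau}$ that the size is at least $s$.

To evaluate the exponents of physical clusters we need a precise form of bulk scaling. Put $\Delta=\beta/\nu$, with $0<\Delta<d/2$, and let $z>0$. We say that *bulk scaling holds up to the length* $\xi\le\infty$ if, for constants $0<c\le1\le C$,

$$m(t)\le Ct^{-\Delta/z},\qquad v(t)\le Ct^{(d-2\Delta)/z}\qquad(1\le t\le\xi^z),\tag{6}$$

$$\langle M_L^2\rangle\ge cL^{2(d-\Delta)},\qquad\langle|M_L|^3\rangle\le CL^{3(d-\Delta)}\qquad(1\le L\le\xi).\tag{7}$$

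*Near-critical bulk scaling* means that (6) and (7) hold with $\xi=|\epsilon|^{-\nu}$ and constants uniform near $q_c$, and that

$$\chi\le C\xi^{d-2\Delta}\quad(q>q_c),\qquad m\ge c\,\xi^{-\Delta}\quad(q<q_c).\tag{8}$$

These are one-sided versions of the usual scaling laws; for the law obeyed by $v(t)$ in the kinetic Ising model see [17]. The planar Ising class has $\Delta=1/8$ and $\nu=1$. Bulk scaling has not been proved for the majority vote model. It is used below only to obtain (18)–(21).

## III. Derivations and Results

### The physical cluster

For every dynamics (1) we shall construct random configurations $X\ge Y$ with laws $\mu(\cdot\,|\,\eta_0=+1)$ and $\mu(\cdot\,|\,\eta_0=-1)$. The physical cluster of the origin is

$$K=\{x:X_x\ne Y_x\}.$$

It contains the origin, and its spins are all $+1$ in $X$ and all $-1$ in $Y$. If a fair coin decides the order of $X$ and $Y$, the resulting pair $(\eta,\eta')$ is exchangeable, with marginals $\mu$. Drawing $K$ from its conditional law given $\eta$ and reversing it is therefore a rejection-free move that satisfies detailed balance with respect to $\mu$.

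Write $\Phi(s)=E\min(|K|,s)$. Let $o$ be an independent uniform site of $\Lambda$, and let $N=|(o+K)\cap\Lambda|$ be the mass in $\Lambda$ of the cluster rooted at $o$.

**Theorem 1.** *The pair $(X,Y)$ can be chosen so that*

$$P(x\in K)=\langle\eta_0\eta_x\rangle,\qquad P(|K|=\infty)=m,\tag{9}$$

*and an infinite $K$ has density $m$. For all $s,t>0$ and all $L$,*

$$P(s\le|K|<\infty)\le2[m(t)-m]+\frac{v(t)}s,\qquad\Phi(s)\le2s\,m(t)+v(t),\tag{10}$$

$$EN=L^{-d}\langle M_L^2\rangle,\qquad EN^2\le L^{-d}\langle|M_L|^3\rangle,\tag{11}$$

$$P(|K|\ge s)\ge\frac{\big[\langle M_L^2\rangle-L^d\Phi(s)\big]_+^2}{L^d\,\langle|M_L|^3\rangle}.\tag{12}$$

In particular $E|K|=\chi$, and $K$ percolates exactly when the system is ordered.

*Construction.* Fix $\omega$, and let $P_\omega$ be the law of the fair signs. Define

$$A_t=\{b:\eta_0^{-,t}(b)=+1\},\qquad B_t=\{b:\eta_0^{+,t}(b)=-1\}.$$

On these events the updates in $[-t,0]$ force the spin at the origin. The event $A=\bigcup_tA_t$ is increasing and $B=\bigcup_tB_t$ is decreasing. The remaining event is $O=\{\eta^+_0\ne\eta^-_0\}$. By (3), $A$ and $B$ have the same conditional probability $a=a(\omega)$. Averaging over $\omega$ gives

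$$P(A_t)=P(B_t)=\tfrac12[1-m(t)],\qquad Ea=\tfrac12(1-m).\tag{13}$$

Number the updates that can influence the origin $1,2,\dots$, going backwards in time. Each interval $[-t,0]$ contains a finite initial segment of this list. Take independent uniform variables $V_i$, and realize the fair signs by setting $b_i=+1$ when $V_i\le1/2$. With the same $V_i$, define recursively

$$b_i^\uparrow=+1\iff V_i\le P_\omega\big(b_i=+1\,\big|\,A,\ b_j=b_j^\uparrow\text{ for }j<i\big).\tag{14}$$

Define $b^\downarrow$ in the same way from $B$. At all unnumbered updates put $b^\uparrow=b^\downarrow=b$. Then $b^\uparrow$ and $b^\downarrow$ have laws $P_\omega(\cdot|A)$ and $P_\omega(\cdot|B)$.

The probability in (14) equals $a_+/(a_++a_-)$, where $a_\pm$ is the probability of $A$ given the preceding signs and $b_i=\pm1$. Since $A$ is increasing, it is at least $1/2$. The corresponding probability for $B$ is at most $1/2$. Hence

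$$b^\uparrow\ge b\ge b^\downarrow.\tag{15}$$

The sampling also has a stopping property. If $b^\uparrow\in A_t$, the signs in $[-t,0]$ already guarantee $A$. All further probabilities in (14) then equal $1/2$, so $b^\uparrow=b$ before time $-t$. The same holds for $b^\downarrow$ and $B_t$.

Given $\omega$, we now choose independently between two cases.

1. With probability $2a$, draw a fair sign $\zeta$ and put $X=\eta^\zeta(b^\uparrow)$, $Y=\eta^\zeta(b^\downarrow)$.
2. With probability $1-2a$, draw $b'$ from $P_\omega(\cdot|O)$ and put $X=\eta^+(b')$, $Y=\eta^-(b')$.

A case of probability zero is omitted. In both cases $X\ge Y$.

To check the marginals, note that $\{\eta_0^\zeta(b)=+1\}$ is the disjoint union of $A$ and $O\cap\{\zeta=+1\}$. Given $\omega$, these events have probabilities $a$ and $1/2-a$. Conditioning on their union thus leaves the law of $\omega$ unchanged and selects them with probabilities $2a$ and $1-2a$. This is the prescription for $X$. The argument for $Y$ is the same.

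*Correlations and percolation.* The marginals give, for bounded $F$,

$$E[F(X)-F(Y)]=2\langle\eta_0F\rangle.\tag{16}$$

Taking $F=\eta_x$ proves the first identity in (9).

In case 1 there is almost surely a finite $t$ with $b^\uparrow\in A_t$ and $b^\downarrow\in B_t$. By the stopping property, the two histories coincide up to time $-t$. Afterwards only finitely many of their signs differ, and these influence finitely many sites. So $K$ is finite.

Case 2 has probability $m$ by (13). The set $\{x:\eta_x^+(b)\ne\eta_x^-(b)\}$ is a translation-covariant function of independent, identically distributed site variables. By the ergodic theorem it has density $m$ almost surely. When $m>0$ this remains true after conditioning on $O$, which gives the law of $K$ in case 2. This proves the rest of (9) and the statement about density.

*Upper bounds.* Let $H_t$ be the event that case 1 occurs with $b^\uparrow\in A_t$ and $b^\downarrow\in B_t$. The probability that case 1 occurs and $b^\uparrow\notin A_t$ is

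$$E\big[2a\,P_\omega(A\setminus A_t\,|\,A)\big]=2P(A\setminus A_t)=m(t)-m.$$

The same holds for $b^\downarrow$. Therefore $P(H_t^c,\,|K|<\infty)\le2[m(t)-m]$ and $P(H_t^c)\le2m(t)$. Both parts of (10) will follow from

$$E\big[\,|K|\,;H_t\big]\le v(t).\tag{17}$$

In case 1, form $b^{\uparrow t}$ and $b^{\downarrow t}$ from $b^\uparrow$ and $b^\downarrow$ by restoring the signs $b$ before time $-t$. They are still ordered. Let $K^t$ be the set where $\eta^\zeta(b^{\uparrow t})$ and $\eta^\zeta(b^{\downarrow t})$ differ. In case 2 put $K^t=\emptyset$. By the stopping property, $K=K^t$ on $H_t$.

In the unconditioned stationary process, let $\mathcal G_t$ be generated by $\omega$ and the signs in $[-t,0]$, and put $h_x=E[\eta_x|\mathcal G_t]$. Since $\eta_0=1_A-1_B+\zeta1_O$,

$$h_0=P(A|\mathcal G_t)-P(B|\mathcal G_t).$$

Relative to fair signs, $b^{\uparrow t}$ has density $P(A|\mathcal G_t)/a$ and $b^{\downarrow t}$ has density $P(B|\mathcal G_t)/a$. Consequently

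$$P(x\in K^t)=E\big[a\{\eta_x^\zeta(b^{\uparrow t})-\eta_x^\zeta(b^{\downarrow t})\}\big]=E[\eta_xh_0]=E[h_xh_0].$$

These correlations are nonnegative and the field $h$ is translation invariant. Monotone convergence gives

$$E|K^t|=\lim_{L\to\infty}L^{-d}\,E\Big[\Big(\sum_{x\in\Lambda}h_x\Big)^2\Big].$$

For fixed $\omega$, $M_L(-t)$ is an odd function of $\zeta$ and the signs before $-t$. Its conditional mean given $\mathcal G_t$ is therefore zero, and

$$\sum_{x\in\Lambda}h_x=E[M_L(0)-M_L(-t)\,|\,\mathcal G_t].$$

Jensen's inequality yields $E|K^t|\le v(t)$, which proves (17).

*Lower bound.* For the pair rooted at $o$ we have $N=[M_L(X)-M_L(Y)]/2$. Apply (16) at the root with $F=M_L$ and average over $o$. This gives the first part of (11).

For real $u\ge u'$ one has $u|u|-u'|u'|\ge(u-u')^2/2$. The choice $F=M_L|M_L|$ thus gives $F(X)-F(Y)\ge2N^2$, and the second part of (11) follows in the same way.

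Finally, $N\le|K|$, so the Cauchy–Schwarz inequality gives

$$EN-\Phi(s)\le E[N;N\ge s]\le\big[EN^2\,P(|K|\ge s)\big]^{1/2}.$$

Together with (11), this is (12). ∎

### Distribution exponents and fractal dimension

The upper and lower bounds match under bulk scaling. Define

$$D_K=d-\frac\beta\nu,\qquad\tau_K=1+\frac d{D_K},\qquad y_K=\frac1{\nu D_K}.\tag{18}$$

**Theorem 2.** *Assume (6) and (7). There are positive constants $c',C'$, independent of $\xi$, such that*

$$c's^{2-\tau_K}\le P(s\le|K|<\infty)\le P(|K|\ge s)\le C's^{2-\tau_K}\qquad(1\le s\le c'\xi^{D_K}).\tag{19}$$

*If $o'$ is a second independent uniform site of $\Lambda$, then for $L\le\xi$ and $u\ge1$,*

$$P\big(N/L^{D_K}\notin[1/u,u]\ \big|\ o'\in o+K\big)\le C'u^{\tau_K-3}.\tag{20}$$

*Under near-critical bulk scaling, with $w=(|\epsilon|s^{y_K})^{1/y_K}$,*

$$s^{\tau_K-2}P(|K|\ge s)\ \begin{cases}\le Cw^{\tau_K-3},&q>q_c,\\ \ge c\,w^{\tau_K-2},&q<q_c.\end{cases}\tag{21}$$

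Note that $2<\tau_K<3$. Equation (20) says that a cluster joining two typical sites of the box has mass of order $L^{D_K}$ there. The left side of (21) is of order one for small $w$, by (19). For large $w$ it tends to zero in the disordered phase and to infinity in the ordered phase. The crossover variable is thus $\epsilon s^{y_K}$, as in (5).

*Proof.* Put $\theta=\tau_K-2=\Delta/D_K$. For $1\le s\le\xi^{D_K}$, take $t=s^{z/D_K}$ in (10). By (6),

$$\Phi(s)\le3Cs^{1-\theta}.$$

This also holds trivially for $s<1$. Since $P(|K|\ge s)\le\Phi(s)/s$, the upper bound in (19) follows.

Write $\ell=L^{D_K}$. Equations (7) and (11) give $EN\ge c\,\ell^{1-\theta}$ and $EN^2\le C\ell^{2-\theta}$. Fix $\delta$ by $3C\delta^{1-\theta}=c/2$, and let $L$ be the smallest integer with $\delta\ell\ge s$. Then $\ell\le2^{D_K}s/\delta$, so $L\le\xi$ if $c'$ is small. Now (12) yields

$$P(|K|\ge s)\ge\frac{c^2}{4C}\,\ell^{-\theta}\ge c''s^{-\theta}.$$

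By (6), $m\le C\xi^{-\Delta}$. This is at most half of the last bound when $s\le c'\xi^{D_K}$ and $c'$ is small. Subtracting $P(|K|=\infty)=m$ completes the proof of (19).

For any $L\le\xi$, conditioning on $o'\in o+K$ weights the law of $N$ by $N/EN$. The conditional probability of $N<\ell/u$ is at most $\Phi(\ell/u)/EN\le(3C/c)u^{\theta-1}$. That of $N>u\ell$ is at most $EN^2/(u\ell\,EN)\le C/(cu)$. This proves (20).

Lastly, $w=s/\xi^{D_K}$, and (21) follows by inserting (8) into $m\le P(|K|\ge s)\le\chi/s$. ∎

### Perimeter of geometric clusters

From here on we consider only the square-lattice majority vote model.

**Theorem 3.** *For $0<q\le1/2$, in any translation-invariant steady state, geometric clusters of either sign satisfy*

$$\tfrac12q^{130}s\le P_s\le s\qquad\text{for all }s\ge1.\tag{22}$$

*Thus $\sigma=1$. If $q\ge0.07$ and $n_s=e^{-o(s)}$, as for a power law, then $\liminf_{s\to\infty} P_s/s\ge1/250$.*

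*Proof.* We first show that, given the spins on any finite set of other sites, each value of $\eta_x$ has probability at least

$$\kappa=q^{26}.\tag{23}$$

This property, called non-nullness, was obtained by Jahnel and Külske [18] through a path-space argument. We include a short proof with an explicit constant.

Run the dynamics in a finite region for a time $t_0=q^8$, with fixed initial and exterior spins. Relative to independent rate-one flips, a history has density

$$\prod_{\rm flips}W\ \times\ \exp\int_0^{t_0}\sum_x(1-W_x)\,dt.$$

Fix the histories of all sites but $x$, and let $R_x$ be the total number of flips of its neighbours. The history of $x$ enters only the factors belonging to $x$ and its neighbours, and $q\le W\le1$. Up to a common factor, the total weight $Z_n$ of histories of $x$ with $n$ flips therefore obeys

$$q^{n+R_x}\frac{t_0^n}{n!}\le Z_n\le e^{5t_0}\frac{t_0^n}{n!}.\tag{24}$$

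Condition also on the final configuration. This fixes the parity $j\in\{0,1\}$ of $n=j+2k$. The probability of a given $k$ is at most $Z_{j+2k}/Z_j\le e^{5t_0}q^{16k-1-R_x}$. Hence

$$E\,q^{-12k}\le\frac{e^{5t_0}}{1-q^4}\,q^{-1-R_x}\le q^{-2-R_x}.$$

By Jensen's inequality, the conditional mean of $n$ is at most $4/3+R_x/6$.

Let $J$ be the largest mean number of flips of a site, given only the final configuration. It is finite, and averaging gives $J\le4/3+4J/6$. Thus $J\le4$, and the conditional mean of $R_x$ is at most $16$.

Reversing $x$ in the final configuration multiplies its probability by the conditional mean of $\sum_{n\not\equiv j}Z_n/\sum_{n\equiv j}Z_n$, with congruences modulo 2. By (24) this ratio is at least $e^{-6t_0}t_0q^{1+R_x}$. By Jensen's inequality its mean is at least $r=e^{-6t_0}q^{25}$. Each value of $\eta_x$ thus has conditional probability at least $r/(1+r)\ge q^{26}$.

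This bound is a linear inequality between probabilities of finite patterns. It survives summation over spins, the infinite-volume limit and averaging over a stationary initial state, which proves (23).

We now use a local modification of the kind familiar from pattern theorems [19]. Consider connected sets $\Gamma$ of $s$ sites whose lexicographically first site is the origin. Let $\pi(\Gamma)$ be the probability that $\Gamma$ is a cluster of the chosen sign, and $\operatorname{per}\Gamma$ the number of its sites with a neighbour outside it. Then

$$n_s=\sum_\Gamma\pi(\Gamma),\qquad n_sP_s=\sum_\Gamma\pi(\Gamma)\operatorname{per}\Gamma.$$

Call $x\in\Gamma$ deep if the $3\times3$ block centred at $x$ lies in $\Gamma$. The block of any other site of $\Gamma$ contains a perimeter site, so at least $s-9\operatorname{per}\Gamma$ sites are deep.

Given a deep site $x$, remove it and add the right neighbour of the lexicographically last site of $\Gamma$. The new set $\Gamma'$ is connected and has the same size and first site. Its defining spin pattern is obtained by reversing two spins and prescribing at most three more. By (23), $\pi(\Gamma')\ge\kappa^5\pi(\Gamma)$.

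The right neighbour $x+e_1$ is a perimeter site of $\Gamma'$. The pair $(\Gamma',x+e_1)$ determines $(\Gamma,x)$, because the added site is the last site of $\Gamma'$. Summing over pairs gives $P_s\ge\kappa^5(s-9P_s)$, and (22) follows.

For the last assertion, note that the most recent update (2) of each site forces the opposite sign with probability $q$, independently over sites. So $\pi(\Gamma)\le(1-q)^s\le e^{-0.0725s}$.

If $\operatorname{per}\Gamma\le s/250$, then $\Gamma$ has at most $3\operatorname{per}\Gamma\le0.012s$ exterior neighbours. In independent site percolation of density $0.988$, it is the cluster of the origin with probability at least $0.988^s\,0.012^{0.012s}\ge e^{-0.0652s}$. There are therefore at most $e^{0.0652s}$ such sets. Their total weight is below $e^{-0.007s}$, which is negligible compared with $n_s$. ∎

The modification argument applies equally to the Ising model at positive temperature, so the two models do share this exponent. The value $0.68$ can only be an effective slope at intermediate sizes, consistent with the greater ramification of large clusters noticed in [11].

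With $\sigma=1$, the relations $\beta=(\tau-2)/y$ and $\alpha=1-(\tau-\sigma-1)/y$ used in [11] would give $\alpha+\beta=1$. They cannot both hold for geometric clusters with the Ising values $\alpha=0$ and $\beta=1/8$.

### Obstructions to the equilibrium construction

The cluster $K$ is attached to one site and is not defined through bonds. The following result shows that neither independent bonds nor a partition of the lattice could serve at all noise levels.

**Theorem 4.** *(i) For $0<q<1/2$, opening bonds between parallel neighbours independently, with any probability $p$, never gives a joint law of spins and bonds that is invariant under reversal of the finite cluster of a site. (ii) For $0.46\le q<1/2$, $\mu$ cannot be obtained by giving independent fair signs to the blocks of any random partition.*

In the terminology of [20], (ii) says that $\mu$ is not a divide and color process.

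*Proof.* (i) Let $k_x$ count the neighbours parallel to $\eta_x$. The site is isolated with probability $(1-p)^{k_x}$, so the measure $(1-p)^{k_x}\mu(d\eta)$ would be invariant under reversal of $x$. By (23), $p=1$ is impossible. Reversing $x$ therefore multiplies probabilities by $\rho^{k_x-2}$, where $\rho=(1-p)^2$. Thus $\mu$ is a nearest-neighbour Ising state.

Write $W(k)$ for the flip rate, and put $g(k)=W(4-k)\rho^{k-2}-W(k)$. Stationarity says that $\sum_{x\in\Lambda}g(k_x)$ has conditional mean zero given any pattern in $\Lambda$. Compare the all-plus pattern with one containing a minus square of side $n\ge2$ away from the boundary. The boundary terms agree by the Markov property, so

$$4[g(2)-g(4)]+(8n-8)[g(3)-g(4)]=0.$$

Since $n$ is arbitrary and $g(2)=0$, we get $g(3)=g(4)=0$. This means $\rho=\rho^2=q/(1-q)$, which is impossible.

(ii) Put $\lambda=1-2q$ and $\eta_T=\prod_{x\in T}\eta_x$. For nonempty finite $T$, stationarity gives

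$$\langle\eta_T\rangle=\frac\lambda{|T|}\sum_{x\in T}\langle\eta_{T\setminus x}S_x\rangle,\tag{25}$$

so $|\langle\eta_T\rangle|\le\lambda$. Now $S_x$ equals $3/8$ times the sum of the four neighbouring spins, minus $1/8$ times the sum of their four triple products. The absolute values of these coefficients add up to 2.

Each term obtained by expanding (25) changes the parity of the number of sites on the even sublattice. If that number is even for a nonempty $T$, no constant term appears, and $|\langle\eta_T\rangle|\le2\lambda^2$.

Take $T$ to be the origin and three of its neighbours. There is exactly one constant term, with coefficient $-1/8$, and all other terms obey the bound just found. Thus

$$\langle\eta_T\rangle\le\frac\lambda4\Big(-\frac18+16\lambda^2\Big)<0\qquad(0<\lambda\le0.08).$$

For a partition with fair signs, $\langle\eta_T\rangle$ would be the probability that every block meets $T$ in an even number of sites. It could not be negative. ∎

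## IV. Conclusion

We have shown that the ordering of the majority vote model is exactly the percolation of a physical cluster. The cluster can be reversed without disturbing the steady state, its mean size is the sum of the spin correlations, and its percolation probability is the magnetization. These identities and the bounds (10)–(12) hold without scaling assumptions for every dynamics (1), in every dimension.

If the bulk obeys two-dimensional Ising scaling in the sense of (6)–(8), the physical clusters necessarily have

$$\tau_K=\frac{31}{15},\qquad D_K=\frac{15}8,\qquad y_K=\frac8{15},$$

whatever the dynamic exponent. These are the values for equilibrium Ising droplets. For geometric clusters, the perimeter exponent is $\sigma=1$ unconditionally.

The set $K$ is not required to be connected through nearest neighbours, so our results do not determine the geometric exponents $\tau$ and $D$. The evidence that $D=187/96$ in the majority vote model remains numerical. Turning the reversal of $K$ into a fast algorithm would require an efficient way to sample it given the spins, which we leave open.
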